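\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{\varepsilon}\def\Om{\Omega}\def\ri{{\rm i}}\def\er{{\rm e}}
\def\dd{\,{\rm d}}\def\pa{\partial}\def\R{{\mathbb R}}\def\CO{{\cal O}}
\def\CD{{\cal D}}\def\CR{{\cal R}}\def\CV{{\cal V}}\def\CN{{\cal N}}
\def\CM{{\cal M}}\def\CF{{\cal F}}\def\CG{{\cal G}}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\re}{Re}
\newcommand{\reff}[1]{(\ref{#1})}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{remark}{Remark}

\begin{document}

\title{Soliton reflection in tubular networks: exact asymptotics and a third order barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection of a soliton of the nonlinear Schr\"odinger equation (NLSE) at the vertex of a fat star graph of thickness $\eps$ is studied in two and three dimensions, in the case where the limiting metric graph is reflectionless. An explicit formula for the reflected wave is proved. It shows that the reflection coefficient is of exact order $\eps$, $\eps^2$ or $\eps^3$, depending on a few integrals over the junction. For any directions of the bonds, order $\eps^3$ is reached by a small deformation of the walls which works for all solitons. It is found that this is optimal: no vertex shape, and no nonlinearity coefficient in the vertex region, gives reflection $o(\eps^3)$.
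\end{abstract}

\maketitle

\section{Introduction}

Branched waveguides carry solitary waves in nonlinear optics, in cold atom traps and in fluid channels, and a basic figure of merit of a branching is how much of an incoming pulse it sends back. The simplest model is the NLSE on a metric star graph. In general a soliton is then partly or fully reflected \cite{Adami,Caliaro}. However, if the coefficients obey a sum rule, it passes the vertex ballistically, i.e., with no reflection at all \cite{Sobirov}; see also \cite{KPG}.

Real networks have a thickness $\eps>0$. Uecker, Grieser, Sobirov, Babajanov and Matrasulov \cite{UGSBM} solved the NLSE numerically on planar fat graphs with Neumann walls. They observed convergence to the metric graph solution, with a reflection coefficient that vanishes linearly in $\eps$ in the ballistic case. They asked in which norms convergence can be proved, and how the geometry or the coefficients should be corrected to minimize the reflection.

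The linear theory is well developed. The Kirchhoff limit is established in \cite{RS,KZ,EP}, full eigenvalue expansions in \cite{Grieser}, and corrected vertex conditions, which depend on the shape of the junction, in \cite{JS}. Gently sloping wall deformations which give zero reflection at finitely many frequencies are constructed in \cite{BN}. The rigorous nonlinear results that we know of concern stationary solutions \cite{Kosugi,LS,Shakarov}; see also \cite{SBM}. For moving solitons in branched channels there are numerical studies and reduced models \cite{CD,NS}, including a design for lower reflection based on a variational approximation \cite{SK}.

In this paper we determine the reflected wave on the fat graph, with error bounds, and find the best possible order of the reflection coefficient. The linear law seen in \cite{UGSBM} is proved, with its constant, and can be improved to $\eps^3$ by shaping the junction. It cannot be improved further, because the third order term contains a positive Dirichlet integral which the other terms cannot compensate. Convergence in $L^\infty$ at rate $\eps$ is obtained along the way.

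Section II formulates the problem and defines the constants of a junction. Section III contains the results on reflection, and Section IV conclusions. The error estimates and calculations are collected in the Appendix.

\section{The NLSE on balanced fat graphs}

Let $\Om=V\cup B_1\cup\dots\cup B_n\subset\R^d$, $d\in\{2,3\}$, $n\ge3$, be a connected domain consisting of a bounded vertex region $V$ and of $n$ bonds at positive distance from each other. The bonds are straight half-infinite cylinders of arbitrary directions, with bounded connected cross sections $\Sigma_1,\dots,\Sigma_n$. The boundary $\pa\Om$ is smooth, except that for $d=2$ we allow finitely many straight-sided corners with angles in $(0,2\pi)$. We assume
\begin{equation}\label{ballist}
1=|\Sigma_1|=|\Sigma_2|+\dots+|\Sigma_n| ,
\end{equation}
which is the ballistic case of \cite{UGSBM}. Let $S(X)$ be the longitudinal coordinate, with $S<0$ on the incoming bond $B_1$, $S=0$ on $V$, and $S>0$ on the other bonds.

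On the fat graph $\Om_\eps=\eps\Om$ we write $x=\eps X$, $s=\eps S$, and consider
\begin{equation}\label{nls}
\ri\pa_t\phi+\Delta\phi+\beta(x/\eps)|\phi|^2\phi=0
\end{equation}
with Neumann boundary conditions (NBC). The coefficient $\beta\in L^\infty(\Om;\R)$ equals $1$ on the bonds and is arbitrary on $V$. We use the scaled product and norm
\[
(u,v)=\eps^{1-d}\re\int_{\Om_\eps}u\bar v\dd x,\qquad \|u\|^2=(u,u),
\]
and write $\|\cdot\|_{B_1}$ for the same norm on $\eps B_1$. The domain of the Neumann Laplacian is $\CD$, with $\|u\|_\CD=\|(1-\Delta)u\|$.

By \reff{ballist}, the limit problem on the metric graph is solved by putting on every bond the soliton
\begin{equation}\label{sol}
\psi(t,s)=\sqrt2\,\er^{\ri\vartheta}\sech y,\qquad y=s-ct,\quad \vartheta=bs-at,\quad b=c/2,\quad a=b^2-1 ,
\end{equation}
of speed $c>0$. A soliton of amplitude $\sqrt2\eta$ is reduced to this one by replacing $(\eps,c,t)$ with $(\eta\eps,c/\eta,\eta^2t)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(r)=0$ for $|r|\le1$ and $\chi(r)=1$ for $|r|\ge2$. We launch the soliton far from the vertex,
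\begin{equation}\label{ic}
\phi(t_0)=\chi(s)\psi(t_0,s)\ \text{ on }\eps B_1,\qquad \phi(t_0)=0\ \text{ elsewhere},\qquad t_0\le-t_\eps,\quad t_\eps:=\frac{20}{c}\ln\frac1\eps .
\end{equation}
As in \cite{UGSBM}, the reflection coefficient is $r_\eps(t)=\|\phi(t)\|_{B_1}/\|\phi(t_0)\|$. Thus $r_\eps^2$ is the reflected fraction of the mass.

The junction enters through its potential flow. By \reff{ballist} there is a unique harmonic function $U$ on $\Om$ with NBC such that $U-S$ is bounded and tends to $0$ along $B_1$ (see the Appendix). The functions
\[
q_1=1-|\nabla U|^2,\qquad q_2=\beta-|\nabla U|^2
\]
decay exponentially along the bonds. They lie in $L^2(\Om)$, since $\nabla U\in L^4$ near a corner of angle less than $2\pi$. Put $\rho=1_V/|V|$. For $j,l\in\{1,2\}$ we define
\begin{gather}
m_{0j}=\int_\Om q_j,\qquad m_{1j}=\int_\Om Uq_j,\qquad m_{2j}=\int_\Om U^2q_j,\\
E_{jl}=\int_\Om\nabla Q_j\cdot\nabla Q_l,\qquad\text{where } -\Delta Q_j=q_j-m_{0j}\rho\ \text{ with NBC},\quad \nabla Q_j\in L^2 .
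\end{gather}
The vectors $m_0,m_1,m_2\in\R^2$ and the matrix $E$ depend neither on $\eps$ nor on the soliton.

\section{Soliton reflection in fat graphs}

The dependence on the soliton is carried by polynomials in the wavenumber $\kappa$ of the radiation. Let
\[
\nu=\frac{\kappa^2-a}{c},\qquad \lambda=\nu+b-\kappa,\qquad \mu=\nu+b+\kappa,\qquad G=\nu+9b-3\kappa ,
\]
so that $c\lambda=(\kappa-b)^2+1$, $c\mu=(\kappa+b)^2+1$ and $\lambda\mu=\nu^2+1$. Set
\begin{equation}\label{pdef}
\begin{gathered}
p_1=-(1+b^2+c\kappa),\qquad p_2=\tfrac16\mu G,\qquad p_{11}=2ap_1-(1+b^2)^2+c^2p_2,\\
p_{12}=p_{21}=2ap_2+\tfrac c3\mu(3b\nu-3-\kappa\nu),\qquad p_{22}=\tfrac1{30}\mu(\nu^2+9)(\nu+25b-5\kappa),
\end{gathered}
\end{equation}
and
\begin{equation}\label{Pdef}
P_\eps=\sum_{j}\Bigl(\eps m_{0j}+\ri\eps^2m_{1j}\lambda-\tfrac12\eps^3m_{2j}\lambda^2\Bigr)p_j+\eps^3\sum_{j,l}E_{jl}p_{jl}.
\end{equation}
The reflected wave turns out to be the free wave
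\begin{equation}\label{udef}
u_\eps(t,s)=\frac1{\sqrt{2\pi}}\int_\R\er^{\ri\kappa s-\ri\kappa^2t}\hat u_\eps(\kappa)\dd\kappa,\qquad
\hat u_\eps=-\frac{\ri\sqrt\pi}{c^3}\bigl(1+\ri(\kappa-b)\bigr)^2\sech\Bigl(\frac{\pi\nu}2\Bigr)P_\eps .
\end{equation}

\begin{theorem}\label{t1}
There are $\gamma,\eps_0,C>0$, depending on $\Om,\beta,c$, such that the following holds for $\eps<\eps_0$ and $-\eps^{-\gamma}\le t_0\le-t_\eps$. Problem \reff{nls}, \reff{ic} has a unique solution $\phi\in C(I;\CD)\cap C^1(I;L^2)$ on $I=[t_0,\eps^{-\gamma}]$, and
\begin{align}
\|\phi(t)-\psi(t,s)\|_{L^\infty(\Om_\eps)}&\le C(1+|t|)^C\eps, && t\in I,\label{linf}\\
\|\phi(t)-u_\eps(t,s)\|_{B_1}&\le C\eps^{1/3}\bigl(\eps|m_0|+\eps^3\bigr), && t_\eps\le t\le\eps^{-\gamma}.\label{prof}
\end{align}
\end{theorem}

Estimate \reff{linf} confirms, phases included, the convergence suggested by the simulations in \cite{UGSBM}. To read off the size of the reflection from \reff{prof} we must know that the terms of $P_\eps$ cannot cancel. This is the content of the next lemma, which like Theorem \ref{t1} is proved in the Appendix.

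\begin{lemma}\label{lind}
For every $c>0$ the polynomials $p_1,\,p_2,\,\lambda^2p_1,\,\lambda^2p_2,\,p_{11},\,p_{12},\,p_{22}$ are linearly independent over $\R$.
\end{lemma}

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, for $t_\eps\le t\le\eps^{-\gamma}$,
\begin{equation}\label{law}
r_\eps(t)=R_\eps\bigl(1+\CO(\eps^{1/3}+t^{-1})\bigr),\qquad
R_\eps^2=\frac{\pi}{4c^4}\int_{-\infty}^0\lambda^2\sech^2\Bigl(\frac{\pi\nu}2\Bigr)|P_\eps|^2\dd\kappa .
\end{equation}
The number $R_\eps$ lies between two positive multiples, depending only on $c$, of
\[
\Lambda_\eps=\eps|m_0|+\eps^2|m_1|+\eps^3\bigl(|m_2|+|E|\bigr),
\]
and $E_{11}>0$ for every $\Om$. Hence $r_\eps$ is of exact order $\eps$ if $m_0\ne0$, of exact order $\eps^2$ if $m_0=0\ne m_1$, and of exact order $\eps^3$ if $m_0=m_1=0$. There are no $\Om,\beta,c$ for which $r_\eps=o(\eps^3)$.
\end{theorem}

\begin{proof}
$R_\eps$ is a seminorm of the real data $(\eps m_0,\eps^2m_1,\eps^3m_2,\eps^3E)$, where $E$ is symmetric. If it vanishes, then $P_\eps\equiv0$. Applying Lemma \ref{lind} to $\re P_\eps$ and to ${\rm Im}\,P_\eps/\lambda$ shows that the data vanish. So $R_\eps$ is a norm on a finite dimensional space, and is equivalent to $\Lambda_\eps$.

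Suppose that $E_{11}=0$. Then $q_1=m_{01}\rho$, so $|\nabla U|=1$ on $B_1$. Since $\Delta|\nabla U|^2=2|\nabla^2U|^2$, the gradient $\nabla U$ is a constant unit vector on $B_1$, and by analyticity on $\Om$. By the NBC this vector is tangent to $\pa\Om$. Thus $\Om$ is a straight cylinder with connected cross section, which contradicts $n\ge3$.

It follows that the right side of \reff{prof} is $\CO(\eps^{1/3}R_\eps)$. By the formula for the free propagator, $\|u_\eps(t)\|_{L^2(\R_-)}$ equals the $L^2(\R_-)$ norm of the Fourier transform of $\er^{\ri s^2/4t}u_\eps(0,s)$. This differs from $\|\hat u_\eps\|_{L^2(\R_-)}=2R_\eps$ by at most $\|s^2u_\eps(0)\|_{L^2}/4t=\CO(\Lambda_\eps/t)$. Finally, $\|\phi(t_0)\|=2+\CO(\eps^{20})$.
\end{proof}

For constant nonlinearity $\beta\equiv1$ we have $q_1=q_2$, and the first order is governed by the single number $m=\int_\Om(1-|\nabla U|^2)$. If $m\neq0$, then
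\begin{equation}\label{first}
R_\eps=\eps|m|K(c)+\CO(\eps^3),\qquad K(c)^2=\frac{\pi}{4c^4}\int_{-\infty}^0\lambda^2(p_1+p_2)^2\sech^2\Bigl(\frac{\pi\nu}2\Bigr)\dd\kappa .
\end{equation}
As an example, take a strip of width $1/2$ with a sharp bend of angle $\theta\in(0,\pi)$, and join it to its mirror image along the outer wall of the incoming arm. This gives a symmetric Y-junction. Each half is the image of $0<{\rm Im}\,\zeta<\pi$ under the classical Schwarz--Christoffel map with derivative of modulus $|\tanh(\zeta/2)|^{\theta/\pi}/2\pi$, and $U=\re\zeta/2\pi+{\rm const}$. Using polar coordinates for $\tanh(\zeta/2)$ we get
\[
m=\frac2\pi\int_0^\infty\frac{r^{2\theta/\pi}-1}{|1-r^4|}\,r\dd r=\frac1\pi\int_0^\infty\frac{\cosh(\theta v/\pi)-1}{\sinh v}\dd v .
\]
This is positive, increases with $\theta$, and is $\CO(\theta^2)$ as $\theta\to0$. It agrees qualitatively with the linear dependence on $\eps$ and the weak reflection at small angles reported in \cite{UGSBM}.

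The third case of Theorem \ref{t2} can always be reached by geometry alone.

\begin{theorem}\label{t3}
Let $\beta\equiv1$ and let $\Om$ be as in Section II. By an arbitrarily small smooth dilation of the cross sections along a bounded part of $B_1$, which is then counted as part of $V$, one obtains a junction with $m_0=m_1=0$. The deformation is independent of $\eps$ and of the soliton. For the new junction $r_\eps$ is of exact order $\eps^3$, for every speed and amplitude.
\end{theorem}

\begin{remark}\rm
The barrier also holds for corrections of the vertex region that depend on $\eps$. Replace $\Om$ by $\Phi_\eps(\Om)$, where the bi-Lipschitz maps $\Phi_\eps$ equal the identity on the bonds and tend to it in $W^{1,\infty}$. Let $\beta$ vary in a bounded subset of $L^\infty$, and assume that $\nabla U$ stays bounded in $L^4(\{|S|<1\})$. The proofs use the vertex region only through these bounds, its size, and its Poincar\'e and Sobolev constants, so all estimates are uniform. Moreover, $E_{11}\ge(\int q_1f)^2/\int|\nabla f|^2$ for $0\ne f\in C_c^\infty(B_1)$, and $q_1$ converges on $B_1$ to that of $\Om$, which is not identically zero there. So $E_{11}$ stays away from $0$, and $r_\eps\ge\eps^3/C$.
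\end{remark}

\section{Conclusions}

We derived the wave reflected by an NLSE soliton at a thin balanced junction. To leading order it is determined by the potential flow through the junction and two Poisson problems. The correction of the geometry asked for in \cite{UGSBM} consists in imposing $\int(1-|\nabla U|^2)=0$, which gains one power of $\eps$, and $\int U(1-|\nabla U|^2)=0$, which gains another. The reflected mass then drops from order $\eps^2$ to order $\eps^6$, and further tuning of the shape or of $\beta$ can only change the constant.

These statements concern Neumann walls, exactly balanced bonds, vertex regions of diameter $\CO(\eps)$, and times up to $\eps^{-\gamma}$. We have not treated the limit $t\to\infty$ at fixed $\eps$. It also remains to find the smallest constant in front of $\eps^3$ for given angles and a given size of the vertex region.

\section*{Appendix: Details of the proofs}

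We compose the soliton with the potential $U$, bound the error, and then identify its reflected part by testing with explicit solutions of the linearized NLSE. Throughout,
\[
\xi=\eps U(x/\eps),\qquad \sigma=\eps|m_0|+\eps^2,\qquad T=\eps^{-\gamma},\qquad g^\eps(x)=g(x/\eps),\qquad \CR=(1-\Delta)^{-1}.
\]
Constants $C$, also in exponents, are independent of $\eps$, $t_0$ and of $\gamma$, which is finally chosen small.

\subsection*{1. Elliptic estimates}

Fix a small $\alpha>0$ and put $\|g\|_*=\|\er^{\alpha|X|}g\|_{L^2(\Om)}$. We use two standard facts. First, since $d\le3$, a function $v$ with NBC is bounded on each unit piece of $\Om$ by a constant times the $L^2$ norms of $v$ and $\Delta v$ on a slightly larger piece. Second, if $\int g=0$, then $-\Delta Q=g$ with NBC has a solution $Q[g]$ with
\[
\|Q[g]\|_\infty+\|\nabla Q[g]\|_*\le C\|g\|_* .
\]
This follows from the Lax--Milgram lemma, separation of variables in the bonds and the first fact; cf.\ \cite{NP}. In particular $U=\chi(S)S+Q[\Delta(\chi(S)S)]+{\rm const}$, the solvability condition being \reff{ballist}. Thus $|\xi-s|\le C\eps$, and we may take $\alpha$ so small that $\er^{2\alpha|X|}q_j\in L^2$ and $|U-S|\le C\er^{-\alpha|X|}$ on $B_1$.

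\begin{lemma}\label{lell}
Let $v\in\CD$, and let $v^0(s)$ be its mean over the cross sections of $\eps B_1$. Then
\begin{gather}
\|v\|_\infty\le C\|v\|_\CD,\qquad \|v-v^0\|_{B_1}\le C\eps^{3/2}\|v\|_\CD,\label{e1}\\
\|\CR g^\eps\|+\|\CR g^\eps\|_\infty\le C\bigl(\eps|{\textstyle\int}g|+\eps^2\|g\|_*\bigr).\label{e2}
\end{gather}
If $g_1,g_2$ are real with integral zero, then
\begin{equation}\label{e3}
(g_1^\eps,\CR g_2^\eps)=\eps^3\int_\Om\nabla Q[g_1]\cdot\nabla Q[g_2]+\CO(\eps^4\|g_1\|_*\|g_2\|_*).
\end{equation}
\end{lemma}

\begin{proof}
Integrating along a bond shows that the mean of $|v|^2$ over any cross section is at most $C\|v\|\|\nabla v\|$. The Poincar\'e inequality near $V$ and the local bound give, after rescaling, $\|v\|_\infty^2\le C(\|v\|\|\nabla v\|+\eps\|\nabla v\|^2+\eps^3\|\Delta v\|^2)$. This proves the first part of \reff{e1}.

If $\int g=0$, apply $1-\Delta$ to $\eps^2(1-\chi(s))Q[g]^\eps$. As $g^\eps$ and $\nabla Q[g]^\eps$ are exponentially small in $L^2(\{|s|\ge1\})$, the result is $g^\eps+\CO(\eps^2\|g\|_*)$ in $L^2$. Hence
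\[
\|\CR g^\eps-\eps^2(1-\chi(s))Q[g]^\eps\|_\CD\le C\eps^2\|g\|_* .
\]
This gives \reff{e2} in this case. It also gives \reff{e3}, because $|(g_1^\eps,v)|\le\|\CR g_1^\eps\|\|v\|_\CD$. For general $g$ let $D=\chi(S)|S|$ and $\rho_\eps=\er^{-\eps D}(D''+\eps(1-D'^2))$. Then $\CR\rho_\eps^\eps=\eps(\er^{-\eps D})^\eps$. The function $\rho_\eps$ is bounded, supported in $|S|\le2$, and has integral $2+\CO(\eps)$. Subtracting a multiple of $\rho_\eps$ from $g$ yields \reff{e2}.

Finally, let $f\in L^2(\eps B_1)$ have $f^0=0$, and solve $(1-\Delta)Y=f$ on $\eps B_1$ with NBC on its whole boundary. Then $Y^0=0$ and $\|Y\|+\eps\|\nabla Y\|\le C\eps^2\|f\|$. So $(1-\Delta)(\chi(s/\eps)Y)=f-g^\eps$, where $g$ is supported in $-2\le S\le0$, $\int g=0$ and $\|g\|_*\le C\eps^{-1/2}\|f\|$. By \reff{e2}, $\|\CR f\|\le C\eps^{3/2}\|f\|$. The second part of \reff{e1} follows by duality.
\end{proof}

If $|f(r)|+|f'(r)|\le\er^{|r|}$, then
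\begin{equation}\label{split}
q_jf(\eps U)=f(0)(q_j-m_{0j}\rho)+\tilde g,\qquad\|\tilde g\|_*\le C\sigma/\eps .
\end{equation}
Therefore
\begin{equation}\label{e4}
\|\CR(q_j^\eps f(\xi))\|+\|\CR(q_j^\eps f(\xi))\|_\infty\le C\sigma,\qquad
\bigl(q_j^\eps f(\xi),\CR(q_l^\eps\tilde f(\xi))\bigr)=\eps^3E_{jl}\re\bigl(f(0)\overline{\tilde f(0)}\bigr)+\CO(\sigma^2)
\end{equation}
for two such functions $f,\tilde f$. In the second formula, the terms containing a remainder from \reff{split} are bounded by $C\eps\|\tilde g\|_{L^1}\sigma\le C\sigma^2$, using the symmetry of $\CR$ and the $L^\infty$ bound.

\subsection*{2. The linearized flow}

Write $N'(\psi)v=2|\psi|^2v+\psi^2\bar v$, and put $\phi_0=\psi(t,\xi)$ and $\CV=\beta^\eps N'(\phi_0)$.

\begin{lemma}\label{lflow}
For small $\gamma$ and $|t|,|t'|\le T$, the propagator of $\ri v_t+\Delta v+\CV v=0$ from $t'$ to $t$ has norm at most $C(1+|t|)^C(1+|t'|)^C$ in $L^2$.
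\end{lemma}

\begin{proof}
First replace $\CV$ by $\CV_0=\chi(s)N'(\psi(t,s))$ and work in $H^1$. By density we may take data in $\CD$. On bounded time intervals, differentiating $\|\nabla v\|^2-(\CV_0v,v)+C\|v\|^2$ gives a bound that is uniform in $\eps$. For large $|t|$ we use a localized momentum, as in \cite{MM}. Let $\zeta=\chi(4s/ct)$ for $st>0$ and $\zeta=0$ otherwise, and
\[
\CF=\|\nabla v\|^2-(\CV_0v,v)+(1+b^2)\|v\|^2-c(\zeta^2\pa_sv,\ri v).
\]
Derivatives of $\zeta$ are $\CO(1/|t|)$, so
\[
\dot\CF=-\bigl((\pa_t\CV_0+c\zeta^2\pa_s\CV_0)v,v\bigr)+2(1+b^2)(\ri\CV_0v,v)+\CO(\|v\|_{H^1}^2/|t|).
\]
Where $\zeta=1$, the first two terms cancel because $(\pa_t+c\pa_s)\psi=\ri(1+b^2)\psi$. Elsewhere $\psi=\CO(\er^{-c|t|/2})$. Thus $|\dot\CF|\le C\|v\|_{H^1}^2/|t|$.

Let $H_1=\ri\sech y$, $H_2=\sech'y$, $H_3=(y\sech y)'$, $H_4=\ri y\sech y$. Weinstein's coercivity theorem \cite{Weinstein} gives, for $H\in H^1(\R)$,
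\begin{equation}\label{wein}
C^{-1}\|H\|_{H^1}^2\le\int\Bigl(|H'|^2+|H|^2-\sech^2y\,(4|H|^2+2\re H^2)\Bigr)\dd y+C\sum_j\Bigl(\re\int\ri H\bar H_j\dd y\Bigr)^2 .
\end{equation}
The functions $h_j=\er^{\ri\vartheta}H_1$, $\er^{\ri\vartheta}H_2$, $\er^{\ri\vartheta}(H_3+2tH_1)$, $\er^{\ri\vartheta}(H_4-2tH_2)$ solve
\begin{equation}\label{lin}
\ri h_t+h_{ss}+N'(\psi)h=0\quad\text{on }\R .
\end{equation}
Hence the vector $A(t)$ of all products $(\ri v,\zeta h_j)$, taken over each bond separately, obeys $|\dot A|\le C\er^{-c|t|/4}\|v\|$. On the bonds,
\[
|v_s|^2+(1+b^2)|v|^2-c\zeta^2\,{\rm Im}(\bar vv_s)=\zeta^2\bigl(|v_s-\ri bv|^2+|v|^2\bigr)+(1-\zeta^2)\bigl(|v_s|^2+(1+b^2)|v|^2\bigr).
\]
Apply \reff{wein} to $H=\er^{-\ri\vartheta}\zeta v$ on each line parallel to the axis of a bond, and integrate over the cross section. Moving $\zeta$ inside the derivative and the potential term costs $\CO(\|v\|^2_{H^1}/|t|)$. Replacing the projections in \reff{wein} by their transverse means, which are $\CO(|t||A|)$, costs $\CO(\eps^2\|\nabla v\|^2)$. So for a large constant $C_1$, large $|t|$ and small $\eps$, the functional $\CG=\CF+C_1t^2|A|^2$ satisfies
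\[
C^{-1}\bigl(\|v\|_{H^1}^2+t^2|A|^2\bigr)\le\CG\le Ct^4\|v\|_{H^1}^2,\qquad|\dot\CG|\le C\CG/|t| .
\]
The propagator for $\CV_0$ is therefore bounded in $H^1$ by $C(1+|t|)^M(1+|t'|)^M$ for some $M$. It conserves $(\ri v,\tilde v)$, so the same bound holds in the dual of $H^1$, and by interpolation in $L^2$.

Finally, $\CV-\CV_0$ has norm at most $C(\eps+\er^{-c|t|})$ on $L^2$. By Duhamel's formula and Gronwall's lemma, passing to $\CV$ multiplies the bound by at most $\exp\bigl(C\int_{-T}^T(1+|t|)^{2M}(\eps+\er^{-c|t|})\dd t\bigr)$. This is bounded if $\gamma(2M+1)\le1$.
\end{proof}

\subsection*{3. The nonlinear remainder}

Since $U$ is harmonic with NBC, we have $\phi_0\in\CD$ and $\Delta\phi_0=(|\nabla U|^2)^\eps\,\psi_{ss}(t,\xi)$. Inserting $\phi_0$ in \reff{nls} therefore leaves the residual
\[
{\rm Res}=q_1^\eps Z_1(t,\xi)+q_2^\eps Z_2(t,\xi),\qquad Z_1=\ri\psi_t,\quad Z_2=|\psi|^2\psi .
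\]
Let $z=\CR\,{\rm Res}$. All derivatives of $\psi(t,r)$ are $\CO(\er^{-c|t|+|r|})$, so \reff{e4} gives, for each $j$,
\begin{equation}\label{zb}
\|\pa_t^jz\|+\|\pa_t^jz\|_\infty\le C\sigma\er^{-c|t|},\qquad\|\pa_t^jz\|_\CD\le C\er^{-c|t|}.
\end{equation}
We write $\phi=\phi_0+v$ and $v=z+w$. Then \reff{nls} becomes
\begin{equation}\label{weq}
\ri w_t+\Delta w+\CV w=-(\ri z_t+z+\CV z)-\CN(z+w),\qquad\CN(v)=\beta^\eps\bigl(2\phi_0|v|^2+\bar\phi_0v^2+|v|^2v\bigr).
\end{equation}
Following Kato \cite{Kato} we differentiate only in time, so that the corners play no role. Let
\[
[w]=\sum_{j\le6}\|\pa_t^jw\|+\sum_{j\le5}\|\pa_t^jw\|_\CD .
\]

\begin{lemma}\label{lrem}
For small $\gamma$ and $\eps$ the solution exists on $I$, and $[w](t)\le C(1+|t|)^C\sigma$.
\end{lemma}

\begin{proof}
The time derivatives of $\phi$ at $t_0$, computed from \reff{nls} and \reff{ic}, are smooth functions of $s$. They equal those of $\psi$ for $s\le-2$, vanish for $s\ge-1$, and are $\CO(\eps^{20})$ with all derivatives in between. On $s\le-2$, $\xi-s$ and $q_1^\eps$ are exponentially small in $1/\eps$. Together with \reff{zb}, this shows that the resulting values $w_j$ of $\pa_t^jw(t_0)$, $j\le6$, satisfy $\|w_j\|_\CD\le C\eps^{20}$.

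Consider the set of $w\in C^6(I;L^2)\cap C^5(I;\CD)$ with these initial derivatives. Insert $w$ on the right of \reff{weq}, call the result $\Phi$, and solve the linear equation with datum $w_0$. The compatibility conditions hold by construction, so the solution $\tilde w$ lies in the same set. Differentiate its equation up to six times and apply Lemma \ref{lflow} successively. Each $\pa_t^j\CV$ is uniformly bounded on $L^2$, and $\Delta\pa_t^j\tilde w$ is recovered from the equation. This gives
\[
\sup_I[\tilde w]\le CT^C\Bigl(\eps^{20}+\sup_I\sum_{j\le6}\|\pa_t^j\Phi\|\Bigr).
\]
In each term of $\pa_t^j\CN(z+w)$, $j\le6$, at most one factor carries six derivatives. We bound the factor $z+w$ with the most derivatives in $L^2$ and the others in $L^\infty$, using \reff{e1} and \reff{zb}. For $[w]\le1$ this gives $\|\pa_t^j\CN\|\le C(\sigma+[w])^2$, and the corresponding Lipschitz estimate. Since $\sigma\le C\eps$, for small $\gamma$ the map $w\mapsto\tilde w$ is a contraction on a ball of radius $CT^C\sigma$.

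For the fixed point we repeat the Duhamel estimates, now keeping the factor $\er^{-c|t|}$ in \reff{zb}. Induction on $j\le6$ gives
\[
\|\pa_t^jw(t)\|\le C\sigma(1+|t|)^C\er^{c\min(t,0)}+CT^C\sigma^2 ,
\]
and the claim follows for small $\gamma$.
\end{proof}

Uniqueness follows from $\CD\subset L^\infty$ and Gronwall's lemma. Lemma \ref{lrem}, \reff{e1}, \reff{zb} and $|\xi-s|\le C\eps$ give \reff{linf}.

\subsection*{4. The reflected wave}

Fix $t_1\in[t_\eps,T]$ and $g\in C_c^\infty(\R_-)$ with $\|g\|_{H^4}\le1$. Let $f$ solve $\ri f_t+f_{ss}=0$ on $\R$ with $f(t_1)=g$, and let $\hat f$ be the Fourier transform of $f(0)$. Define
\begin{equation}\label{hdef}
F=(1+\pa_y)^{-2}(\er^{-\ri\vartheta}f),\qquad h=\er^{\ri\vartheta}\bigl(F_{yy}-2\tanh y\,F_y+\tanh^2y\,F-\sech^2y\,\bar F\bigr).
\end{equation}
In the variables $(t,y)$ we have $\ri F_t+F_{yy}-F=0$, and substitution shows that $h$ solves \reff{lin}. This is a superposition of Kaup's eigenfunctions \cite{Kaup}; computing radiation by projecting on them is the usual method of soliton perturbation theory \cite{KM}. The norms $\|h\|_{H^4}$ and $\|h_t\|_{H^2}$ are bounded uniformly in $t$.

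At time $t_1$, $h$ is close to $g$. Indeed, $h-g$ is a combination of $F_y,F,\bar F$ with coefficients $\CO(\min(1,\er^{2y}))$. Since $g$ is supported in $y<-ct_1$, we also have $|F|+|F_y|\le C\min(1,\er^{-(y+ct_1)/2})$. Hence $|h-g|\le C\eps^5\er^{-|y+ct_1/2|/2}$. Moreover $|g'(r)|\le Cr^2$, the difference $U-S$ decays exponentially on $B_1$, and $U>0$ far out on the other bonds. It follows that
\begin{equation}\label{hg}
\|h(t_1,\xi)-g(s)\|\le C\eps^3 .
\end{equation}

Put $L_1=\ri\pa_t$ and $L_2=N'(\psi)$. As for $\phi_0$, we find
\[
(\ri\pa_t+\Delta+\CV)h(t,\xi)={\rm Res}_h:=\sum_lq_l^\eps(L_lh)(t,\xi).
\]
On the other hand $(\ri\pa_t+\Delta+\CV)v=-{\rm Res}-\CN(v)$. Since $\Delta+\CV$ is symmetric,
\begin{equation}\label{dual}
\frac{\rm d}{{\rm d}t}(\ri v,h(t,\xi))=-({\rm Res},h(t,\xi))-(z,{\rm Res}_h)-(w,{\rm Res}_h)-(\CN(v),h(t,\xi)).
\end{equation}
The last two terms are $\CO(T^C\sigma^2)$, by Lemma \ref{lrem} and $|(w,{\rm Res}_h)|\le\|w\|_\CD\|\CR\,{\rm Res}_h\|$. The second term is evaluated by \reff{e4}. In the first we expand $\re(Z_j\bar h)(t,\eps U)$ to second order in $\eps U$, with error $\CO(\eps^4)$. We integrate over $[t_0,t_1]$ and extend the explicit integrals to $\R$, with error $\CO(\eps^{20})$. Moving $L_l$ onto $Z_j$ and using \reff{hg}, we obtain
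\begin{equation}\label{weak}
\re\int_{\R_-}\ri v^0(t_1)\bar g\dd s=-\Bigl[\sum_j\bigl(\eps m_{0j}+\eps^2m_{1j}\pa_s+\tfrac12\eps^3m_{2j}\pa_s^2\bigr)J[Z_j]+\eps^3\sum_{j,l}E_{jl}J[Z_{jl}]\Bigr]_{s=0}+\CO(T^C\sigma^2).
\end{equation}
Here $J[Z](s)=\int_\R\re(Z\bar h)(t,s)\dd t$ and $Z_{jl}=\frac12(L_lZ_j+L_jZ_l)$, that is,
\[
Z_{11}=-\psi_{tt},\qquad Z_{12}=2\ri|\psi|^2\psi_t,\qquad Z_{22}=3|\psi|^4\psi .
\]

To evaluate $J$, let $\tau=\ri\tanh y$ and $\omega=1+\tau^2=\sech^2y$. Each $Z$ has the form $W(\tau)\psi$ with a real polynomial $W$:
\begin{equation}\label{Wlist}
W_1=a+c\tau,\quad W_2=2\omega,\quad W_{11}=2aW_1-(1+b^2)^2+2c^2\omega,\quad W_{12}=4\omega(a+c\tau),\quad W_{22}=12\omega^2 .
\end{equation}
With $k=\kappa-b$ we have $k^2+1=c\lambda$, $k+\lambda=\nu$, and $F=(2\pi)^{-1/2}\int\hat f(1+\ri k)^{-2}\er^{\ri(\nu y-\lambda s)}\dd\kappa$. Insert this in \reff{hdef} and change variables from $t$ to $y$ at fixed $s$. Since $\int\er^{-\ri\nu y}\sech y\dd y=\pi\sech(\pi\nu/2)$, the result is
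\begin{equation}\label{Jform}
J[W\psi]=-\frac{\sqrt\pi}{c}\re\int_\R\frac{\overline{\hat f}\,\er^{\ri\lambda s}}{(1-\ri k)^2}\sech\Bigl(\frac{\pi\nu}2\Bigr)\CM[W]\dd\kappa,\qquad
\CM[W]=\bigl\langle W(\tau)(k-\tau)^2+W(-\tau)\omega\bigr\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the integral against $\er^{-\ri\nu y}\sech y\dd y$, normalized by $\langle1\rangle=1$. Integration by parts gives
\[
\langle\omega^j\tau\rangle=\frac{\nu}{2j+1}\langle\omega^j\rangle,\qquad\langle\omega^j\tau^2\rangle=\frac{\nu^2-2j-1}{(2j+1)(2j+2)}\langle\omega^j\rangle ,
\]
so that $\langle\omega\rangle=\lambda\mu/2$ and $\langle\omega^2\rangle=\lambda\mu(\nu^2+9)/24$. For even $W$ we have $\CM[W]=\langle W(k^2+1-2k\tau+2\tau^2)\rangle$, and for odd $W$ we have $\CM[W]=\langle W(k^2-1-2k\tau)\rangle$, where $W$ multiplies the brackets. Hence
\begin{gather*}
\CM[1]=\lambda^2,\qquad\CM[\tau]=-\lambda^2(b+\kappa),\qquad\CM[\omega]=\tfrac1{12}\lambda^2\mu G,\\
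\CM[\omega\tau]=\tfrac1{12}\lambda^2\mu(3b\nu-3-\kappa\nu),\qquad\CM[\omega^2]=\tfrac1{360}\lambda^2\mu(\nu^2+9)(\nu+25b-5\kappa).
\end{gather*}
Comparing \reff{Wlist} with \reff{pdef} gives $\CM[W_j]=\lambda^2p_j$ and $\CM[W_{jl}]=\lambda^2p_{jl}$. As $\lambda/(1-\ri k)=(1+\ri k)/c$, the main term of \reff{weak} equals $\re\int\ri\hat u_\eps\overline{\hat f}\dd\kappa=\re\int\ri u_\eps(t_1)\bar g\dd s$. Thus $e=v^0-u_\eps$ satisfies
\begin{equation}\label{hm4}
\|e(t_1)\|_{H^{-4}(\R_-)}\le CT^C\sigma^2 .
\end{equation}

It remains to pass to $L^2$. Let $e_j=\pa_t^je(t_1)$. By Lemma \ref{lrem}, \reff{e1} and \reff{zb}, we have $\|e_j\|_{L^2(\R_-)}\le CT^C\sigma$ for $j\le6$, and $|e_j(0)|\le CT^C\sigma$ for $j\le5$. On $\eps B_1$ at time $t_1$, the functions $\phi_0$ and ${\rm Res}$ and their time derivatives are $\CO(\eps^{20})$ in $L^2$. Taking transverse means in the equation for $v$ therefore gives, for $j\le5$,
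\[
(1-\pa_s^2)e_j=e_j+\ri e_{j+1}+\CO(T^C\sigma^2)\quad\text{in }L^2(\R_-).
\]
So $e_j$ is $e_j(0)\er^s$ plus the Dirichlet resolvent of the right side, and this resolvent maps $H^{2l}(\R_-)$ to $H^{2l+2}(\R_-)$. By induction on $l$, for $j\le6-l$ we can write $e_j$ as the sum of a term $\CO(T^C\sigma)$ in $H^{2l}$ and a term $\CO(T^C\sigma^2)$ in $L^2$. For $l=6$, $j=0$, the first term also satisfies the bound \reff{hm4}. The interpolation inequality $\|\cdot\|_{L^2}\le C\|\cdot\|_{H^{-4}}^{3/4}\|\cdot\|_{H^{12}}^{1/4}$ on the half line \cite{Triebel} yields $\|e_0\|_{L^2}\le CT^C\sigma^{7/4}$. Adding the transverse part by \reff{e1}, and using $\sigma\ge\eps^2$,
\[
\|\phi(t_1)-u_\eps(t_1,s)\|_{B_1}\le CT^C\sigma^{7/4}\le CT^C\eps^{1/2}\bigl(\eps|m_0|+\eps^3\bigr).
\]
For small $\gamma$ this is \reff{prof}, and Theorem \ref{t1} is proved.\qed

\subsection*{5. Proof of Lemma \ref{lind}}

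Suppose that, with real coefficients,
\[
\alpha_1p_1+\alpha_2p_2+\lambda^2(\alpha_3p_1+\alpha_4p_2)+\alpha_5p_{11}+2\alpha_6p_{12}+\alpha_7p_{22}\equiv0 .
\]
At the root $\kappa=-b+\ri$ of $\mu$ we have $\lambda^2=4\kappa^2$, $p_1=\kappa^2$, $p_{11}=\kappa^4$ and $p_2=p_{12}=p_{22}=0$. Since $\kappa^2$ is not real there, $\alpha_1=0$ and $\alpha_5=-4\alpha_3$. Next we use the identities
\[
\lambda^2p_1-4p_{11}=\mu\bigl(4c^3+(p_1-\tfrac23c^2)G\bigr),\qquad 3b\nu-3-\kappa\nu=6c^2-(\kappa+3b)G,\qquad cG=(\kappa-3b)^2+8b^2+1,
\]
which follow from $\kappa^2=c\nu+a$. After division by $\mu$, the relation reads
\begin{equation}\label{rel}
G\Bigl[\frac{\alpha_2+\alpha_4\lambda^2}6+\alpha_3\bigl(p_1-\tfrac23c^2\bigr)+\tfrac23\alpha_6\bigl(a-c(\kappa+3b)\bigr)\Bigr]+4c^3(\alpha_3+\alpha_6)+\frac{\alpha_7}{30}(\nu^2+9)(\nu+25b-5\kappa)=0 .
\end{equation}
At the root $\kappa=3b+\ri\sqrt{8b^2+1}$ of $G$ we have $\nu=3\ri\sqrt{8b^2+1}$, so
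\[
(\nu^2+9)(\nu+25b-5\kappa)=-144b^2\bigl(5b-\ri\sqrt{8b^2+1}\bigr).
\]
This is not real. Hence $\alpha_7=0$ and $\alpha_6=-\alpha_3$, and the square bracket in \reff{rel} vanishes identically. Its $\kappa^4$ coefficient gives $\alpha_4=0$. Its $\kappa$ coefficient is then $-c\alpha_3/3$, so $\alpha_3=\alpha_5=\alpha_6=0$. Finally $\alpha_2=0$.\qed

\subsection*{6. Proof of Theorem \ref{t3}}

We use a gently sloping wall and a fixed point argument, in the spirit of \cite{BN}. Choose $f_A\in C_c^\infty(-2,-1)$, depending linearly on $A\in\R^2$, with $2\int f_A=A_1$ and $2\int rf_A(r)\dd r=A_2$. Let $A$ range over the closed unit disc around $(-m,0)$, where $m=\int_\Om q_1$. For small $\delta>0$, dilate the cross section of $B_1$ at $S$ so that its measure is $\ell(S)=1+\delta f_A(\delta S)$. The new domain $\Om_A$ is again of the type described in Section II. Let $U_A$ be its potential. The conditions $m_0=m_1=0$ do not depend on the additive constant in $U_A$, so we may choose it freely.

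Define $Y$ by $Y'=1/\ell$ and $Y=S$ for $S\ge-1/\delta$. Put $\tilde U=Y(S)+(1-\chi(2\delta S))(U-S)$ on the incoming bond and $\tilde U=U$ elsewhere. In longitudinal and transverse coordinates $(S,X_\perp)$, the field
\[
\frac1\ell\Bigl(1,\ \frac{\ell'X_\perp}{(d-1)\ell}\Bigr),\qquad S<-1/\delta,
\]
is divergence free and tangent to the wall. It differs from $\nabla\tilde U$ by $\CO(\delta^2)$, on a length $1/\delta$. For $S>-1/\delta$ the field $\nabla U$ is divergence free and tangent to the wall, and is exponentially close to $\nabla\tilde U$. The mismatch of the two normal components at $S=-1/\delta$ is exponentially small and has mean zero. Hence $|\int\nabla\tilde U\cdot\nabla\varphi|\le C\delta^{3/2}\|\nabla\varphi\|_{L^2}$ for all $\varphi\in H^1(\Om_A)$ of bounded support, and therefore
\[
\|\nabla(U_A-\tilde U)\|_{L^2(\Om_A)}\le C\delta^{3/2}.
\]

Normalize $U_A-\tilde U$ to have mean zero on the old vertex region. The last estimate, the Poincar\'e inequality and the local bound for harmonic functions give $|U_A-S|\le C$ on $|S|<3/\delta$. On this set, $|\nabla U_A|^2-|\nabla\tilde U|^2$ is $\CO(\delta)$ in $L^1$, and $1-|\nabla U_A|^2$ is $\CO(1)$ in $L^1$. By separation of variables, the region $|S|>3/\delta$ contributes only exponentially small terms to the moments. On the deformed part, the integral of $1-|\nabla\tilde U|^2$ over a cross section is $\ell-1/\ell=2\delta f_A(\delta S)+\CO(\delta^2)$. Altogether,
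\[
\Psi(A):=\Bigl(\int_{\Om_A}(1-|\nabla U_A|^2),\ \ \delta\int_{\Om_A}U_A(1-|\nabla U_A|^2)\Bigr)=(m+A_1,\,A_2)+\CO(\delta),
\]
uniformly on the disc. The map $\Psi$ is continuous: pulled back to $\Om$, the problem for $U_A$ has coefficients that vary continuously in $L^\infty$, and only on a bounded set. For small $\delta$, $A\mapsto A-\Psi(A)$ maps the disc into itself, and Brouwer's theorem gives a zero of $\Psi$. Since $q_1=q_2$, this means $m_0=m_1=0$. The last assertion follows from Theorem \ref{t2}.\qed

\end{document}
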